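\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathrsfs}

\newcommand{\Dr}{\mathscr{D}}
\newcommand{\dr}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title{The number of cells and the typical cell \\ of the Dressian in fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cells of the Dressian $\dr(r,n)$ are the combinatorial types of valuations of the uniform matroid $U(r,n)$, or equivalently the regular matroid subdivisions of the hypersimplex. For each fixed $r\geq 3$ we prove that
$$\#\dr(r,n)=\big((c_r+o(1))\,n\big)^{\frac1r\binom{n}{r-1}}\quad\text{as }n\to\infty,$$
where $c_r=e^{1-r}$ for $r\geq4$ and $c_3=\frac{1+\sqrt{11}}{2}e^{(\sqrt{11}-26)/10}$. This proves, in a stronger form, Pendavingh's conjecture that the logarithm of the number of cells is asymptotic to that of the number of sparse paving matroids. We also show that in almost every regular matroid subdivision a single polytope contains almost all vertices of the hypersimplex, and we describe the hyperplanes of its matroid. The main tool is an encoding of an arbitrary valuation by means of a small random sample of the ground set.
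\end{abstract}

\maketitle

\section{Introduction}
\subsection{Valuated matroids and the Dressian}
Let $M$ be a matroid with set of bases $\mathcal{B}$. Following Dress and Wenzel \cite{DW}, we call $\nu:\mathcal{B}\to\R$ a {\em valuation} of $M$ if it obeys the following exchange rule, in which $\nu$ is read as $\infty$ outside $\mathcal{B}$.
\begin{itemize}
\item[\bf (V)] Whenever $B,B'\in\mathcal{B}$ and $e\in B\setminus B'$, some $f\in B'\setminus B$ satisfies
$$\nu(B)+\nu(B')\geq\nu(B-e+f)+\nu(B'+e-f).$$
\end{itemize}
Valuations are the Pl\"ucker vectors of tropical linear spaces \cite{Spe}. The valuations of $M$ form the {\em Dressian} $\Dr(M)$, which carries a fan $\dr(M)$ with one cell for each combinatorial type. We write $\dr(r,n)$ for $\dr(U(r,n))$.

How many types of tropical linear spaces are there, and what does a typical one look like? In rank 2 the types are trees \cite{SS}. Herrmann, Jensen, Joswig, and Sturmfels \cite{HJJS} enumerated the types in rank 3 for $n\leq7$, and Joswig and Schr\"oter \cite{JS} showed that $\dim\dr(r,n)$ has order $n^{r-1}$ for fixed $r$. The asymptotic enumeration of cells was taken up by Pendavingh \cite{Pen}, who proved
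$$\ln s(n,r)\leq\ln\#\dr(r,n)\leq\binom nr\,O\!\left(\frac{\ln(n)^2}{n}\right).$$
Here $s(n,r)$ counts the sparse paving matroids of rank $r$ on $n$ elements. He conjectured that the lower bound gives the truth, in the sense that $\ln\#\dr(r,n)/\ln s(n,r)\to1$ for each fixed $r\geq4$. Recording the tree of each rank-2 contraction bounds this ratio only by $r(r-1)+o(1)$.

For matroids without a valuation, the corresponding problem is solved. Put $q:=\binom{n}{r-1}$. Van der Hofstad, Pendavingh, and van der Pol \cite{HPP} showed that for fixed $r\geq4$, the numbers of matroids and of sparse paving matroids both have the form $((e^{1-r}+o(1))n)^{q/r}$. Lee \cite{Lee} recently found the next term. Kwan, Sah, and Sawhney \cite{KSS} settled rank 3, where the constant is $0.1616\ldots$ for matroids, against $e^{-2}=0.1353\ldots$ for sparse paving matroids. These results use the fact that a matroid of fixed rank differs from a paving matroid only through a modest number of flats of lower rank \cite{PvdP}. A valuation, however, may involve on the order of $n^{r-1}$ different matroids, none of them close to paving.

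We determine the number of cells to the precision of \cite{HPP,KSS}. Define
$$x_3:=\frac{\sqrt{11}-1}{5}\approx0.463,\qquad c_3:=\frac{e^{(x_3-5)/2}}{x_3}\approx0.223,\qquad\text{and}\qquad x_r:=1,\quad c_r:=e^{1-r}\quad(r\geq4).$$
Our main result, Theorem \ref{thm:main}, is that for each fixed $r\geq3$,
$$\#\dr(r,n)=\big((c_r+o(1))\,n\big)^{q/r}.$$
The upper bound holds for $\#\dr(M)$ for every matroid $M$ of rank $r$ on $n$ elements. In particular Pendavingh's conjecture is true, also for $r=3$, and for $r\geq4$ we obtain the stronger statement
$$\ln\#\dr(r,n)=\ln s(n,r)+o(n^{r-1}).$$
In rank 3 there are exponentially more types of tropical planes than there are matroids.

Theorem \ref{thm:typical} describes almost all cells. The corresponding subdivision has a central polytope that contains almost all vertices of the hypersimplex. For $r\geq4$, the circuit-hyperplanes of the central matroid form an almost complete Steiner system, and the cell has dimension $(1+o(1))q/r$. For $r=3$, a fraction $x_3+o(1)$ of the pairs of points lie on 3-point lines of the central matroid, and almost all other pairs lie on 4-point lines. The route to the conjecture suggested in \cite{Pen} was to show that the so-called smooth cells are negligible on the logarithmic scale. They are not, and Theorem \ref{thm:smooth} gives their exact share for $r=4,5,6$.

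The proof begins by choosing a random set $R$ of $n^{1-\delta}$ elements. The values of $\nu$ on the $r$-sets that meet $R$ lie in one of few spaces of small dimension, so we can afford to record all short linear comparisons between them. This step adapts the observation from \cite{Pen} that a space of small dimension contains few cells. For each $(r-1)$-set $I$ outside $R$, we then solve a minimum-weight basis problem within $R$, and its solution singles out a matroid $M_I$ of the subdivision. The closure of $I$ in $M_I$ is small, for the reason that makes Clarkson's sampling algorithm \cite{Cla} and $\varepsilon$-nets \cite{HW} work. We show that these small flats determine the cell up to cheap local information. The count then reduces to a packing problem, which we treat by the method of \cite{KSS}.

\section{Preliminaries}
Throughout, $r\geq3$ is fixed, $E=\{1,\ldots,n\}$ with $n$ sufficiently large, and $q=\binom{n}{r-1}$. Implicit constants may depend on $r$ and on other fixed parameters. We write $Sab$ for $S\cup\{a,b\}$, and $w(B)$ for $\sum_{e\in B}w(e)$. Unless another matroid is named, a valuation is a valuation of $U(r,n)$.

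\subsection{Valuated matroids and Dressians}
By \cite{DW}, a function $\nu:\binom Er\to\R$ is a valuation if and only if, for every $(r-2)$-set $S$ and all distinct $a,b,c,d\notin S$, the least of the three sums
\begin{equation}\label{eq:three}
\nu(Sab)+\nu(Scd),\qquad\nu(Sac)+\nu(Sbd),\qquad\nu(Sad)+\nu(Sbc)
\end{equation}
occurs at least twice. Two valuations are {\em equivalent} if they satisfy the same equalities among the sums \eqref{eq:three}. The cells of $\dr(r,n)$ correspond to the equivalence classes. Each class is an open subset of the rational linear space defined by its equalities. For a general matroid $M$, one considers only those equalities whose four terms involve bases of $M$ \cite[Section 2]{Pen}.

\subsection{Residue matroids and matroid subdivisions}
If $\nu$ is a valuation, $p\in\R^E$ and $c\in\R$, then $B\mapsto\nu(B)-p(B)-c$ is an equivalent valuation. Its minimizers are the bases of a matroid, called a {\em residue matroid} of $\nu$. The polytopes of the residue matroids subdivide the hypersimplex \cite{Spe}, and this subdivision depends only on the cell of $\nu$ and determines it \cite{OPS}. We also use that a local minimum of a valuation is global: if $\nu(J)\leq\nu(J-j+e)$ for all $j\in J$ and $e\notin J$, then $J$ minimizes $\nu$ \cite[Section 5.2]{Mur}.

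\subsection{Valuated matroids of rank 2}\label{sec:trees}
Let $S$ be an $(r-2)$-set and let $o\notin S$. For distinct $a,b\in E\setminus So$ put
$$\theta_S(a,b):=\nu(Sab)-\nu(Sao)-\nu(Sbo).$$
By \eqref{eq:three} with $d=o$, the least of $\theta_S(a,b),\theta_S(a,c),\theta_S(b,c)$ occurs at least twice. Hence the {\em clusters}
$$\{a\}\cup\{c:\theta_S(a,c)\geq t\}\qquad(a\in E\setminus So,\ t\in\R)$$
form a laminar family, that is, a rooted tree $T_S$ with leaf set $E\setminus So$. The value $\theta_S(a,b)$ depends only on the smallest cluster containing $a$ and $b$, and it strictly increases as this cluster shrinks. Replacing $\nu$ by $B\mapsto\nu(B)-p(B)-c$ changes $\theta_S$ by an additive constant.

With $o$ attached to its root, $T_S$ is the tree of the contraction $\nu/S$ from \cite{SS}. It determines the equalities among the sums \eqref{eq:three} for this $S$, and is determined by them.

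A rooted tree on $k$ leaves has at most $k-1$ clusters that are not singletons. Listing the parent of each node shows that there are at most $k^{2k}$ such trees. Once $T_S$ is known, all values $\nu(Sab)$ are fixed integer combinations of at most $2n$ numbers: the values $\nu(Sao)$, and one value of $\theta_S$ for each cluster that is not a singleton.

\subsection{Sign vectors and matchings}
A list of $\ell$ linear forms on a real vector space of dimension $u$ takes at most $(2\ell+1)^u$ sign vectors. Indeed, the maximum number $f(\ell,u)$ satisfies $f(\ell,u)\leq f(\ell-1,u)+2f(\ell-1,u-1)$.

Our lower bounds use the following case of \cite[Theorem 3.5]{GJKKL}; see also \cite[Theorem 4(b)]{BF}.
\begin{theorem}\label{thm:match}
Fix $k\geq3$ and $\varepsilon>0$. Suppose that a $k$-uniform hypergraph on $v$ vertices is regular of degree $d\geq v^\varepsilon$, and that any two vertices lie in at most $d^{1-\varepsilon}$ common edges. Then as $v\to\infty$ it has at least $\exp\big(\frac vk(\ln d+1-k)-o(v)\big)$ matchings.
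\end{theorem}

\section{Encoding a valuation by a sample}
Fix a constant $0<\delta<1/2$ and put $K:=n^{2\delta}$. Fix an element $o\in E$, which serves as the root of $T_S$ whenever $o\notin S$. Let $\nu$ be a valuation.

\subsection{Samples and records}
For disjoint sets $I\in\binom E{r-1}$ and $J\in\binom Er$, define
$$F(I,J):=I\cup\Big\{e\notin I\cup J:\ \nu(Ie)+\nu(J)>\min_{j\in J}\big(\nu(Ij)+\nu(J-j+e)\big)\Big\}.$$
A {\em sample} for $\nu$ is a set $R\subseteq E$ with $o\in R$ and $|R|=\lceil n^{1-\delta}\rceil$ that meets each set $F(I,J)$ with more than $K$ elements, and each cluster with more than $K$ elements of a tree $T_S$ with $o\notin S$.

There are $O(n^{2r-1})$ sets to meet. A uniformly random $R\ni o$ of the prescribed size misses any one of them with probability at most $\exp(-n^\delta/2)$. So every valuation has a sample, and we fix one.

A {\em core value} is a value $\nu(B)$ with $B\cap R\neq\emptyset$. A {\em core form} is a signed sum of at most $5r$ core values. The {\em record} of $\nu$ consists of $R$ and the signs (positive, zero or negative) of all core forms.

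\begin{lemma}\label{lem:record}
Only $\exp(o(q))$ different records occur. The core values of any one valuation span a vector space over $\Q$ of dimension $o(q)$.
\end{lemma}
\proof
Since $r\geq3$, each $r$-set that meets $R$ contains an $(r-2)$-set $S$ that meets $R$. There are at most $|R|n^{r-3}$ such $S$. Root the tree of each $\nu/S$ at the least element outside $S$. There are at most $n^{2|R|n^{r-2}}$ possibilities for these trees together. Given the trees, the core values are fixed integer combinations of at most $u:=2|R|n^{r-2}$ numbers, which proves the second claim. There are $n^{O(1)}$ core forms, so for given trees they take $n^{O(u)}$ sign vectors. Including the choice of $R$, the number of records is at most $2^nn^{O(u)}=\exp(O(n^{r-1-\delta}\ln n))$.
\endproof

\subsection{Residue matroids from the sample}
Call a set {\em outer} if it is disjoint from $R$. The {\em profile} of an outer $(r-1)$-set $I$ is the vector $\pi=\pi_I\in\R^R$ given by
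$$\pi(x):=\nu(Ix)-\nu(Io).$$
Let $J$ be the lexicographically first minimizer of $\nu(J)-\pi(J)$ over $J\in\binom Rr$. Define $p\in\R^E$ by $p(j):=\pi(j)$ for $j\in J$ and
$$p(e):=\min_{j\in J}\big(\pi(j)+\nu(J-j+e)\big)-\nu(J)\qquad\text{for }e\notin J.$$
Let $\lambda=\lambda_I$ be the valuation
$$\lambda(B):=\nu(B)-p(B)-\nu(J)+p(J),$$
and let $M_I$ be the matroid of its minimizers. Note that $J$, $p$, $\lambda$ and $M_I$ depend on $I$ only through its profile. Finally, let $G_I$ be the closure of $I$ in $M_I$.

\begin{lemma}\label{lem:residue}
For each outer $(r-1)$-set $I$ the following hold.
\begin{enumerate}
\item The minimum of $\lambda$ is $0$. The matroid $M_I$ has no loops and has $J$ as a basis.
\item For all $x\in R$ we have $p(x)=\pi(x)$, and hence $\lambda(Ix)=\lambda(Io)$.
\item The flat $G_I$ is outer and has at most $K$ elements.
\item The record determines which sets of size at most $r-1$ are independent in $M_I$.
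\end{enumerate}
\end{lemma}
\proof
(1) We have $\lambda(J)=0$. For $e\notin J$ and $j\in J$,
$$\lambda(J-j+e)=\pi(j)+\nu(J-j+e)-\nu(J)-p(e)\geq0,$$
with equality for some $j$. So $J$ is a local minimum, hence a global one, and every element lies in a basis.

(2) Let $x\in R\setminus J$. Applying {\bf (V)} to $Ix$, $J$ and the element $x$ gives $\pi(x)\geq p(x)$. The choice of $J$ gives $\nu(J-j+x)+\pi(j)-\pi(x)\geq\nu(J)$ for every $j\in J$, so $p(x)\geq\pi(x)$. In particular $p(o)=\pi(o)=0$, and therefore
\begin{equation}\label{eq:gap}
\lambda(Ie)-\lambda(Io)=\nu(Ie)-\nu(Io)-p(e)\qquad\text{for all }e\notin I.
\end{equation}
The right side vanishes for $e\in R$.

(3) By \eqref{eq:gap}, we have $F(I,J)=I\cup\{e\notin I:\lambda(Ie)>\lambda(Io)\}$. This set misses $R$ by (2), so it has at most $K$ elements. It remains to show that it contains each $e\in G_I\setminus I$.

Let $I_0$ be a maximal independent subset of $I$, and extend it by elements of $J$ to a basis $B'$ of $M_I$. Then $e\notin B'$, since $I_0e$ is dependent. By {\bf (V)}, some $f\in B'\setminus Ie\subseteq J$ satisfies
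$$\lambda(Ie)=\lambda(Ie)+\lambda(B')\geq\lambda(If)+\lambda(B'+e-f).$$
Here $\lambda(If)=\lambda(Io)$ by (2), and $\lambda(B'+e-f)>0$ because $B'+e-f$ contains $I_0e$. So $e\in F(I,J)$.

(4) Core forms with $2r+2$ terms identify $J$. Core forms with four terms then identify a minimizing $j$ in the definition of each $p(e)$. If $B$ meets $R$, the terms $\nu(Io)$ in $\lambda(B)$ cancel, and $\lambda(B)$ is a known core form with at most $4r+2$ terms. So the record lists the bases of $M_I$ that meet $R$. A set of size at most $r-1$ is independent precisely when it extends to a basis by elements of $J$, and such a basis meets $R$.
\endproof

\subsection{Tame and wild sets}
An outer $(r-1)$-set $I$ is {\em full} if it is independent in $M_I$. In that case $G_I$ is a hyperplane of $M_I$, and we call the set of bases of $M_I|G_I$ the {\em block} of $I$.

\begin{lemma}\label{lem:block}
Let $I$ be full and let $I'$ belong to its block. Then $\lambda_I(I'e)=0$ for all $e\notin G_I$, and $\pi_{I'}=\pi_I$. Consequently $I'$ is full, $M_{I'}=M_I$ and $G_{I'}=G_I$, and the blocks partition the full sets.
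\end{lemma}
\proof
For $e\notin G_I$, the set $I'e$ is a basis of $M_I$. This applies to every $x\in R$, by Lemma \ref{lem:residue}(3). So $\lambda_I(I'x)=\lambda_I(I'o)$, which says that $\pi_{I'}(x)=p(x)-p(o)=\pi_I(x)$.
\endproof

The block of a full set $I$ is {\em tame} if $M_I|G_I$ is uniform and either $|G_I|=r$, or $r=3$ and $|G_I|=4$. We then call $G_I$ a {\em tame hyperplane}, and we call its $(r-1)$-subsets tame. All other $(r-1)$-subsets of $E$ are {\em wild}, including those that meet $R$. Let $\mathcal T$ be the family of tame hyperplanes, and let $m\geq1$ be the number of wild sets. By Lemma \ref{lem:block}, each tame set lies in exactly one member of $\mathcal T$.

Naming a tame hyperplane from one of its $(r-1)$-subsets takes one further element for every $r$ sets in its block. The next lemma shows that all other blocks are cheaper. Put
$$\rho:=\frac{3}{3r+1}<\frac1r.$$

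\begin{lemma}\label{lem:wild}
Given the record and $\mathcal T$, there are at most $8^mn^{\rho m}$ possibilities for the map $I\mapsto G_I$.
\end{lemma}
\proof
By Lemma \ref{lem:residue}(4), the record tells us which outer sets are full. It also determines the closure in $M_I$ of every set of rank at most $r-2$, and so it determines $G_I$ when $I$ is not full. If $I$ is tame, then $G_I$ can be read from $\mathcal T$.

Consider a block of $b$ wild sets, with lexicographically first member $I$. Choose a maximal set $U$ with $I\subseteq U\subseteq G_I$ all of whose $(r-1)$-subsets are independent in $M_I$. By maximality, each element of $G_I\setminus U$ lies in the closure of an $(r-2)$-subset of $U$. So $I$, $U$ and the record determine $G_I$ and the block.

Let $u:=|U|$. We have $b\geq\binom u{r-1}$, and the inequality is strict if $U\neq G_I$, because $M_I$ has no loops. We claim that
\begin{equation}\label{eq:ratio}
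u-r+1\leq\rho b.
\end{equation}
This is trivial for $u=r-1$. The function $\varphi(u):=(u-r+1)/\binom u{r-1}$ is non-increasing for $u\geq r$, since with $w=u-r+1$ we have $\varphi(u+1)/\varphi(u)=(w+1)^2/(w(w+r))\leq1$. There are four cases.
\begin{itemize}
\item If $u=r$, then $U\neq G_I$ as the block is not tame. So $(u-r+1)/b\leq1/(r+1)$.
\item If $r\geq4$ and $u\geq r+1$, then $(u-r+1)/b\leq\varphi(r+1)=4/(r(r+1))\leq1/(r+1)$.
\item If $r=3$ and $u=4$, then again $U\neq G_I$. So $(u-r+1)/b\leq2/7$.
\item If $r=3$ and $u\geq5$, then $(u-r+1)/b\leq\varphi(5)=3/10$.
\end{itemize}
Each of these bounds is at most $\rho$, which proves \eqref{eq:ratio}.

Now go through the wild blocks in the order of their first members. For each, write down the elements of $U\setminus I$ followed by a separator. The resulting word determines all these blocks and their hyperplanes, because at each stage $I$ is the first wild full set not yet accounted for. The word has at most $m$ separators and, by \eqref{eq:ratio}, at most $\rho m$ other letters. There are at most $2^{2m+1}n^{\rho m}$ such words.
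\endproof

\subsection{Twigs}
Let $S$ be an outer $(r-2)$-set. A {\em twig} of $T_S$ is a maximal outer cluster. The twigs partition $E\setminus(S\cup R)$, and each has at most $K$ elements. For distinct $a,b\in E\setminus(S\cup R)$ put
$$\hat\theta_S(a,b):=\max_{x\in R-o}\min\{\theta_S(a,x),\theta_S(b,x)\},\qquad\hat\nu_S(Sab):=\hat\theta_S(a,b)+\nu(Sao)+\nu(Sbo).$$
Then $\theta_S(a,b)\geq\hat\theta_S(a,b)$, with equality exactly when the smallest cluster containing $a$ and $b$ meets $R$. In other words,
\begin{equation}\label{eq:hat}
\nu(Sab)\geq\hat\nu_S(Sab),\quad\text{with strict inequality if and only if $a,b$ lie in the same twig of $T_S$.}
\end{equation}
The record expresses $\hat\theta_S(a,b)$ and $\hat\nu_S(Sab)$ as core forms with three and five terms. So it decides all comparisons between two such quantities.

\begin{lemma}\label{lem:determine}
The cell of $\nu$ is determined by the record, the twigs of the trees $T_S$ with $S$ outer, and the rooted trees induced on these twigs.
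\end{lemma}
\proof
If $S$ meets $R$, the record compares the sums \eqref{eq:three}. If $S$ is outer, it suffices to find $T_S$, and hence to compare $\theta_S(a,b)$ with $\theta_S(a,c)$ for all $a,b,c$. If neither $b$ nor $c$ shares a twig with $a$, then both values are known core forms with three terms. If only $b$ does, then $\theta_S(a,b)>\theta_S(a,c)$, and symmetrically for $c$. If both do, the tree on the twig decides.
\endproof

\begin{lemma}\label{lem:tame}
Let $G$ be a tame hyperplane and let $S$ be an $(r-2)$-subset of $G$. Then $G\setminus S$ is a twig of $T_S$. Taken together, the trees on these twigs are determined by $G$ if $|G|=r$, and there are at most five possibilities for them if $|G|=r+1$.
\end{lemma}
\proof
Take $a\in G\setminus S$, and compute $\theta_S$ with $\lambda=\lambda_{Sa}$ in place of $\nu$. By Lemma \ref{lem:block},
$$\theta_S(a,b)=\lambda(Sab)>0\quad\text{for }b\in G\setminus Sa,\qquad\theta_S(a,c)=-\lambda(Sco)\leq0\quad\text{for }c\notin G\cup\{o\}.$$
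So $G\setminus S$ is an outer cluster. The set $So$ is independent in $M_{Sa}$ and extends to a basis $Sxo$ with $x\in J$. Then $\theta_S(a,x)=0$, so every cluster that properly contains $G\setminus S$ contains $x\in R$. Hence $G\setminus S$ is a twig.

If $|G|=r$, these twigs have two elements, and there is nothing to choose. If $r=3$ and $|G|=4$, their trees are determined by the comparisons between the four values $\lambda(B)$ with $B\subseteq G$. Any three of these triples share an element, so the least of their three values occurs at least twice. Thus either all four values are equal, or one of them exceeds the common value of the other three.
\endproof

The next lemma is what makes the remaining twigs cheap.

\begin{lemma}\label{lem:mates}
Let $a,b$ be distinct elements of a twig of $T_S$, and let $B=Sab$. Then at least one of the following holds:
\begin{enumerate}
\item $\hat\nu_{S'}(B)>\hat\nu_S(B)$ for some $(r-2)$-set $S'\subseteq B$;
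\item $B\subseteq G_I$ for some $(r-1)$-set $I\subseteq B$.
\end{enumerate}
\end{lemma}
\proof
Suppose that (1) fails. By \eqref{eq:hat}, we have $\nu(B)>\hat\nu_S(B)\geq\hat\nu_{S'}(B)$ for every $S'$. So whenever $B=S'a'b'$, the elements $a',b'$ share a twig of $T_{S'}$. This gives $\theta_{S'}(a',x)=\theta_{S'}(b',x)$ for all $x\in R-o$, that is, $\pi_{S'a'}=\pi_{S'b'}$. Hence all $(r-1)$-subsets of $B$ have the same profile, and they share one valuation $\lambda$ and one matroid $M$.

Suppose that $B$ is a basis of $M$. Then $Sa$ and $Sb$ are full, so $\lambda(Sax)=\lambda(Sbx)=0$ for all $x\in R$. Choose $x\in J$ such that $Sxo$ is a basis. Computing with $\lambda$, we find $\theta_S(a,b)=\theta_S(a,x)=\theta_S(b,x)=0$. This contradicts the assumption that $a,b$ share a twig. So $B$ contains a circuit of $M$, and deleting one element of that circuit from $B$ gives a set $I$ as in (2).
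\endproof

We can now state the encoding theorem. Let $s_k$ be the number of tame hyperplanes of size $k$, for $k\in\{r,r+1\}$. Thus $s_{r+1}=0$ unless $r=3$.

\begin{theorem}\label{thm:encode}
The valuations with a given record and a given family $\mathcal T$ of tame hyperplanes lie in at most
$$5^{s_{r+1}}\,n^{(\rho+7r\delta)m}$$
cells, where $m$ is the number of $(r-1)$-sets contained in no member of $\mathcal T$.
\end{theorem}
\proof
First choose the map $I\mapsto G_I$, in at most $8^mn^{\rho m}$ ways by Lemma \ref{lem:wild}. By Lemma \ref{lem:tame}, the twig of $a$ in $T_S$ is known whenever $Sa$ is tame, and there are at most $5^{s_{r+1}}$ possibilities for the trees on these twigs. Every element $a$ of any other twig of $T_S$ has $Sa$ wild, and we call these twigs wild. Summed over all $S$, the sizes of the wild twigs add up to at most $(r-1)m$.

Call $(S,\{a,b\})$ a {\em candidate} if $B=Sab$ is outer, $Sa$ and $Sb$ are wild, and one of the two conditions of Lemma \ref{lem:mates} holds. The data chosen so far determine the set of candidates. We bound its size.

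If condition (1) holds, then $a,b$ share a twig by \eqref{eq:hat}. So there are at most $(r-1)mK$ candidates of this kind. If condition (2) holds, then $I$ is wild, since otherwise $Sa\subseteq G_I$ would be tame. By Lemma \ref{lem:residue}(3), each wild $I$ gives at most $K$ sets $B$, so there are at most $\binom r2mK$ candidates of this kind. In all there are at most $r^2mK$ candidates.

By Lemma \ref{lem:mates}, every pair of elements in a wild twig gives a candidate. Choosing a spanning tree of the complete graph on each wild twig, we see that the wild twigs are determined by a set of at most $rm$ candidates. There are at most $(erK)^{rm}$ such sets.

A twig of size $k\leq K$ carries at most $K^{2k}$ rooted trees, so there are at most $K^{2rm}$ possibilities for the trees on the wild twigs. The cell is now determined, by Lemma \ref{lem:determine}. As $K=n^{2\delta}$, we have $8(erK)^rK^{2r}\leq n^{7r\delta}$ for large $n$, and the theorem follows.
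\endproof

\section{The number of cells of the Dressian}
\subsection{Counting partitions}
In this section a {\em partition} is a family of subsets of $E$, with sizes in $\{r-1,r,r+1\}$, such that each $(r-1)$-set lies in exactly one member. The tame hyperplanes and the wild sets of a valuation together form a partition. Put $b_k:=\binom k{r-1}$.

For $r=3$ and without the families $\mathcal A_k$, the following bound is due to Kwan, Sah, and Sawhney \cite{KSS}. We use their idea of exposing the members in random order.

\begin{lemma}\label{lem:pack}
For $k\in\{r-1,r,r+1\}$, let $\mathcal A_k\subseteq\binom Ek$ satisfy $|\mathcal A_k|\geq\frac12\binom nk$. Let $\Omega$ be the set of partitions that have exactly $s_k$ members of size $k$, all in $\mathcal A_k$, for each $k$. Then, uniformly in these data,
$$\ln|\Omega|\leq\sum_ks_k\left(\ln\frac{|\mathcal A_k|}{s_k}+1-b_k\right)+o(q).$$
\end{lemma}
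\proof
We may assume that $\Omega\neq\emptyset$. Then $t:=\sum_ks_k$ has order $q$. Choose $\mathcal P\in\Omega$ uniformly, and list its members in uniformly random order as $H_1,\ldots,H_t$. This list has entropy $\ln|\Omega|+\ln t!$.

Let $N_i$ be the number of sets in $\mathcal A_{|H_i|}$ that share no $(r-1)$-set with any of $H_1,\ldots,H_{i-1}$. Revealing first the sequence of sizes and then the members one by one, we obtain
\begin{equation}\label{eq:entropy}
\ln|\Omega|+\ln t!\leq\ln\frac{t!}{\prod_ks_k!}+\sum_{i=1}^t\mathbb E\ln N_i.
\end{equation}
Condition on $\mathcal P$ and on $H_i$, and let $k=|H_i|$. Only $O(n^{k-1})$ sets of size $k$ share $r-1$ elements with $H_i$, or $r$ elements with some member of $\mathcal P$. For any other $k$-set, its $(r-1)$-subsets lie in $b_k$ different members other than $H_i$. These members all come after $H_i$ with probability at most $\tau_i^{b_k}$, where $\tau_i:=(t-i+1)/t$. By Jensen's inequality, the conditional expectation of $\ln N_i$ is at most
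$$\ln|\mathcal A_k|+\ln\big(\tau_i^{b_k}+O(1/n)\big).$$
The event $|H_i|=k$ has probability $s_k/t$. Moreover
$$\frac1t\sum_{i=1}^t\ln\big(\tau_i^{b_k}+O(1/n)\big)\leq\int_0^1\ln(\tau^{b_k})\,d\tau+o(1)=-b_k+o(1).$$
Substituting in \eqref{eq:entropy} and using $\ln s_k!\geq s_k\ln s_k-s_k$ completes the proof.
\endproof

\subsection{The upper bound}
Fix $\delta$ so small that $\eta:=1-r(\rho+7r\delta)$ is positive. In each cell, choose a valuation whose values span a vector space over $\Q$ of dimension equal to the dimension of the cell. This is possible because each equivalence class is open in a rational subspace. Choose a sample for this valuation, and attach to the cell the numbers
$$x:=\frac{rs_r}{q},\qquad y:=\frac{b_{r+1}s_{r+1}}{q},\qquad\mu:=\frac mq.$$
Then $x+y+\mu=1$, and $y=0$ unless $r=3$.

Call an outer $r$-set {\em level} if all its $(r-1)$-subsets have the same profile, and let $\alpha$ be the fraction of all $r$-sets that are level. The record determines the level sets. By Lemma \ref{lem:block}, tame hyperplanes of size $r$ are level.

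With the convention $0\ln0=0$, define
$$\Psi(x,y):=x(1-r-\ln x)+\frac y2\left(\ln\frac5{2y}-5\right).$$
For $r\geq4$ we have $\Psi(1,0)=\ln c_r$. For $r=3$, the function $\Psi$ is strictly concave on the segment $x+y=1$, $x,y\geq0$. Its two partial derivatives agree when $y=5x^2/2$, which on the segment means $x=x_3$. So its unique maximum on the segment is
$$\Psi(x_3,1-x_3)=-\ln x_3+\frac{x_3-5}{2}=\ln c_3.$$

\begin{theorem}\label{thm:upper}
We have $\ln\#\dr(r,n)\leq\frac qr\big(\ln(c_rn)+o(1)\big)$. Moreover, for each $\gamma>0$ there is a $\gamma'>0$ such that at most $\exp\big(\frac qr(\ln(c_rn)-\gamma')\big)$ cells satisfy any of
$$\mu>\gamma,\qquad|x-x_r|>\gamma,\qquad\alpha<1-\gamma.$$
\end{theorem}
\proof
By Lemma \ref{lem:record}, there are $\exp(o(q))$ choices for the record and the numbers $s_r,s_{r+1}$, so we may fix them. We apply Lemma \ref{lem:pack} with $s_{r-1}=m$ and $\mathcal A_{r\pm1}=\binom E{r\pm1}$. For $\mathcal A_r$ we take the level sets, padded if $\alpha<1/2$, so that $\frac12\binom nr\leq|\mathcal A_r|\leq\alpha'\binom nr$ with $\alpha':=\max\{\alpha,2/3\}$. This bounds the number of families $\mathcal T$.

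Multiply by the bound of Theorem \ref{thm:encode}, and use that $r\binom nr/q\leq n$ and, for $r=3$, that $6\binom n4/q\leq n^2/2$. The logarithm of the number of cells with the given data is then at most
$$\frac qr\left[\ln n+\Psi(x,y)+x\ln\alpha'+r\mu\ln\frac1\mu-\eta\mu\ln n+o(1)\right].$$
If $\mu>1/\sqrt{\ln n}$, the bracket is at most $\ln n-\eta\sqrt{\ln n}+O(1)$, which is enough for both claims. Otherwise $x+y=1-o(1)$, and the bracket is at most $\ln n+\Psi(x,y)+x\ln\alpha'+o(1)$. Both claims now follow from the continuity of $\Psi$, the uniqueness of its maximum, and the fact that $x_r>0$.
\endproof

\section{A construction, and the typical cell}
\subsection{Valuations from nested families}
A {\em nested family} is a family $\mathcal L$ of subsets of $E$ of sizes $r$ and $r+1$, any two of which are comparable by inclusion or share at most $r-2$ elements. Put
$$\nu_{\mathcal L}(B):=\#\{H\in\mathcal L:B\subseteq H\}.$$
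This is a sum of compatible splits of the hypersimplex; compare \cite{JS}. If all members have size $r$, then $\mathcal L$ is the set of circuit-hyperplanes of a sparse paving matroid, and we recover the construction used in \cite{Pen}.

\begin{lemma}\label{lem:nested}
Each $\nu_{\mathcal L}$ is a valuation, and different nested families give different cells.
\end{lemma}
\proof
Fix $S$. The sets $H\setminus S$ with $S\subseteq H\in\mathcal L$ have size two or three and form a laminar family. Such a set contributes $1$ to each of the sums \eqref{eq:three} if it contains three of $a,b,c,d$, and contributes to just one sum if it contains exactly two of them. By laminarity, all sets of the latter kind contribute to the same sum. So the least sum occurs at least twice.

The sets $H\setminus S$ are the smaller sides of the nontrivial splits of the tree of $\nu_{\mathcal L}/S$. The cell determines these trees, and hence $\mathcal L$.
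\endproof

\subsection{Number of cells}
\begin{theorem}\label{thm:main}
For each fixed $r\geq3$,
$$\#\dr(r,n)=\big((c_r+o(1))\,n\big)^{q/r}\qquad\text{as }n\to\infty.$$
Moreover $\ln\#\dr(r,n)/\ln s(n,r)\to1$, and if $r\geq4$ then $\ln\#\dr(r,n)=\ln s(n,r)+o(n^{r-1})$.
\end{theorem}
\proof
The upper bound is Theorem \ref{thm:upper}. Consider the hypergraph whose vertices are the $(r-1)$-sets, with one edge $\binom{B}{r-1}$ for each $r$-set $B$. It is regular of degree $n-r+1$, two vertices lie in at most one edge, and its matchings correspond to the sparse paving matroids. By Theorem \ref{thm:match} and Lemma \ref{lem:nested},
$$\ln\#\dr(r,n)\geq\ln s(n,r)\geq\frac qr\big(\ln n+1-r-o(1)\big).$$
This proves everything except the value of the constant for $r=3$.

Let $r=3$. Fix positive integers $a,b$, and put $h:=3a+6b$, $x:=3a/h$, $y:=6b/h$ and $t_0:=q/h$. Consider the $h$-uniform hypergraph on the edge set of $K_n$ whose edges are the copies of the vertex-disjoint union of $a$ triangles and $b$ copies of $K_4$. It has
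$$W=(1+o(1))\frac{\binom n3^a\binom n4^b}{a!\,b!}$$
edges and is regular of degree $d=W/t_0$. Two vertices lie in $O(d/n)$ common edges. By Theorem \ref{thm:match} it has at least $\exp\big(t_0(\ln d+1-h)-o(q)\big)$ matchings.

There are at most $\binom Wt\leq\exp(t\ln d+O(q))$ matchings of size $t$. So those with $t\leq(1-1/\sqrt{\ln n})t_0$ are negligible, and the lower bound holds for the matchings of a single size $t\leq t_0$ with $t=(1-o(1))t_0$.

Each such matching gives a family of $at$ triples and $bt$ quadruples that pairwise share at most one point. Each family arises from at most $(at)!\,(bt)!/(a!^t\,b!^t\,t!)$ matchings. By Stirling's formula, the logarithm of the number of families is at least
$$at_0\left(\ln\frac{\binom n3}{at_0}-2\right)+bt_0\left(\ln\frac{\binom n4}{bt_0}-5\right)-o(q).$$
For each quadruple, we may add to the family one of its four triples, or none. This gives $5^{bt}$ nested families from each, all distinct. By Lemma \ref{lem:nested},
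$$\ln\#\dr(3,n)\geq\frac q3\big(\ln n+\Psi(x,y)-o(1)\big).$$
We can choose $a,b$ with $x$ arbitrarily close to $x_3$, which completes the proof.
\endproof

\begin{corollary}
Every matroid $M$ of rank $r$ on $n$ elements has $\#\dr(M)\leq\big((c_r+o(1))n\big)^{q/r}$, uniformly in $M$.
\end{corollary}
\proof
For a valuation $\nu$ of $M$ and a real $C>\max\nu-\min\nu$, put $\tilde\nu(X):=\min_B\big(\nu(B)+C|X\setminus B|\big)$ for each $r$-set $X$, where $B$ ranges over the bases of $M$. This function is induced from $\nu$ through a weighted complete bipartite graph, so it is a valuation of $U(r,n)$ \cite[Section 5.2]{Mur}. It agrees with $\nu$ on the bases of $M$. Hence the cell of $\tilde\nu$ determines the cell of $\nu$, and $\#\dr(M)\leq\#\dr(r,n)$.
\endproof

\subsection{Typical cells}
\begin{theorem}\label{thm:typical}
Fix $r\geq3$ and $\gamma>0$. For all but a fraction $\exp(-\Omega(n^{r-1}))$ of the cells $D\in\dr(r,n)$, the subdivision of $D$ contains the polytope of a matroid $M$ with the following properties.
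\begin{enumerate}
\item At least $(1-\gamma)\binom nr$ of the $r$-sets are bases of $M$.
\item The fraction of the $(r-1)$-sets that lie in a circuit-hyperplane of $M$ is within $\gamma$ of $x_r$.
\item If $r=3$, the fraction of the pairs that lie on a line of $M$ isomorphic to $U(2,4)$ is within $\gamma$ of $1-x_3$.
\end{enumerate}
If $r\geq4$, these cells also satisfy $|\dim D-q/r|\leq\gamma q$.
\end{theorem}
\proof
Let $\varepsilon>0$ be small compared to $\gamma$. By Theorems \ref{thm:upper} and \ref{thm:main}, all but the stated fraction of the cells have $\mu\leq\varepsilon$, $|x-x_r|\leq\varepsilon$ and $\alpha\geq1-\varepsilon$. Consider such a cell, with its chosen valuation $\nu$.

Group the outer $(r-1)$-sets into classes by their profile. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Exercise 13.31]{Lov}, a class of size $\binom z{r-1}$, with $z\geq r-1$ real, accounts for at most $\binom zr=\binom z{r-1}\frac{z-r+1}r$ level sets. If $z$ belongs to the largest class, summing over the classes gives $\alpha\leq(z-r+1)/(n-r+1)$. So the largest class contains $(1-O(\varepsilon))q$ sets. Let $M$ be the matroid $M_I$ shared by its members.

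All but $O(\varepsilon q)$ of the $(r-1)$-sets $I$ are tame and have $M_I=M$. Each of these lies in at least $n-r-1$ bases of $M$, which gives (1). Each of them also spans a hyperplane of $M$ that is a circuit or, if $r=3$, a copy of $U(2,4)$. The two cases account for fractions $x-O(\varepsilon)$ and $y-O(\varepsilon)$ of all $(r-1)$-sets. They exclude each other, and $x+y\geq1-\varepsilon$, so (2) and (3) follow.

Now let $r\geq4$. By \eqref{eq:hat} and Lemma \ref{lem:tame}, every value of $\nu$ is an integer combination of core values, of values $\nu(G)$ with $G\in\mathcal T$, and of values of $\theta_S$ on clusters within wild twigs. At most $(r-1)m$ such clusters are not singletons. By Lemma \ref{lem:record} and the choice of $\nu$, we get $\dim D\leq s_r+(r-1)m+o(q)$.

For the reverse inequality, let $G=Sab$ be a tame hyperplane and let $\lambda=\lambda_{Sa}$. For all distinct $c,d\notin G$, Lemma \ref{lem:block} gives
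\begin{equation}\label{eq:spike}
\lambda(Sac)+\lambda(Sbd)=\lambda(Sad)+\lambda(Sbc)=0<\lambda(G)\leq\lambda(G)+\lambda(Scd).
\end{equation}
So the coordinate $\nu(G)$ occurs in none of the equalities that define the cell. Hence $\dim D\geq s_r$. Since $s_r=(1-O(\varepsilon))q/r$ and $m\leq\varepsilon q$, the claim follows.
\endproof

\subsection{Smooth cells}
In \cite{Pen}, a {\em spike} is a valuation with exactly one nonzero value, and a valuation is {\em smooth} if it is not the sum of a valuation and a spike. Let $\sigma(r,n)$ be the number of cells that contain a smooth valuation. Conjecture 2 of \cite{Pen} asserts that $\ln\sigma(r,n)/\ln\#\dr(r,n)\to0$ for fixed $r\geq4$. The ratio does stay below $1$, but it does not tend to $0$.

\begin{theorem}\label{thm:smooth}
For each fixed $r\geq4$,
$$\frac4{r+1}-o(1)\leq\frac{\ln\sigma(r,n)}{\ln\#\dr(r,n)}\leq\max\left\{\frac4{r+1},\frac r{2r-1}\right\}+o(1).$$
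In particular, the ratio tends to $4/(r+1)$ for $r=4,5,6$.
\end{theorem}
\proof
Let $\mathcal L$ be a nested family whose members all have size $r+1$. We claim that $\nu_{\mathcal L}$ is smooth. The nonzero value of a spike is positive, by \eqref{eq:three}. So a spike at $B=Sab$ can be subtracted only if the first sum in \eqref{eq:three} is strictly the largest for all $c,d$. If $B\subseteq H\in\mathcal L$, this fails for $c\in H\setminus B$. Otherwise it fails for any $c,d$ such that $Scd$ lies in no member of $\mathcal L$. This proves the claim.

By Theorem \ref{thm:match} with $k=\binom{r+1}2$ and $d=\binom{n-r+1}2$, there are at least $n^{(4/(r(r+1))-o(1))q}$ such families. With Lemma \ref{lem:nested} and Theorem \ref{thm:main}, this gives the lower bound.

For the upper bound, let $\nu$ be smooth. Then $\nu$ has no tame hyperplane $G$, since by \eqref{eq:spike} we could subtract a spike of height $\lambda(G)$ at $G$. So $\mathcal T=\emptyset$ and $m=q$.

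We sharpen the case $u=r$ in the proof of Lemma \ref{lem:wild}. There $U$ is a circuit of $M_I$, and there is a non-loop $e\in G_I\setminus U$. The matroid $(M_I/e)|U$ has rank $r-2$ and no coloops. Its dual is a loopless matroid of rank $2$ on $r$ elements, and so has at least $r-1$ bases. Hence at least $r-1$ members of the block contain $e$, and $b\geq2r-1$.

Thus \eqref{eq:ratio} and Theorem \ref{thm:encode} hold with $\rho$ replaced by $\rho_0:=\max\{4/(r(r+1)),1/(2r-1)\}$. By Lemma \ref{lem:record}, we get $\ln\sigma(r,n)\leq(\rho_0+7r\delta)q\ln n+o(q)$. Since $\delta>0$ is arbitrary, the upper bound follows.
\endproof

\section{Final remarks}
\subsection{The role of the sample}
In \cite{Pen}, bounds pass from low rank to high rank through projections of linear spaces, at a cost of a logarithmic factor. Here the linear-algebraic count is applied only to the core values, which form a vanishing fraction of all values, so such losses are harmless. Everything else is described by finite data whose cost we can measure against the number of $(r-1)$-sets involved. The only blocks that reach the extremal rate are circuits of size $r$ and, in rank 3, lines with four points. A 4-point line can be refined in five ways, and this accounts for the difference between $c_3$ and the constant of \cite{KSS}.

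\subsection{Open problems}
Our estimates are for fixed rank, and they say nothing about ranks proportional to $n$. Even in fixed rank, Theorem \ref{thm:typical} leaves $o(n^{r-1})$ of the $(r-1)$-sets undescribed. The following would be an analogue, for tropical linear spaces, of the conjecture that almost all matroids are paving.

\begin{problem}
Fix $r\geq3$, and allow nested families to have members of any size at least $r$. Does the fraction of the cells of $\dr(r,n)$ that contain some $\nu_{\mathcal L}$ tend to $1$?
\end{problem}

\end{document}
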